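\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}

\def\bA{{\mathbb A}}
\def\bF{{\mathbb F}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cO{{\mathcal O}}
\def\fa{{\mathfrak a}}
\def\fD{{\mathfrak D}}
\def\fS{{\mathfrak S}}
\def\rH{{\mathrm H}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Burn{\mathrm{Burn}}
\def\Ind{\mathrm{Ind}}
\def\ord{\mathrm{ord}}
\def\rk{\mathrm{rk}}

\begin{document}

\title[Cyclotomic units and linear actions]{Cyclotomic units and birational types of linear actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify linear actions of finite groups with an abelian subgroup of index two up to equivariant birationality, in all dimensions. For odd prime index $p$ we find a new invariant, defined modulo the units of $\bZ[\zeta_p]$. It is complete for an infinite family of transitive actions on $\bP^{p-1}$, and it separates actions with the same Burnside invariants.
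\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Any two faithful representations of a finite group become equivariantly birational once enough variables with trivial action are added. Vinberg asked for a classification without added variables, and Katsylo conjectured that the dimension is the only invariant, see \cite[Section 1]{RY}. Reichstein and Youssin disproved this and solved the problem for {\em abelian} groups: the only further invariant is the determinant of the weights, up to sign \cite[Theorem 7.1]{RY}.

For nonabelian groups, most of the work concerns small dimensions. The problem for $\bP^2$, raised in \cite[Section 9]{DI}, was settled in \cite{CTZ}, following \cite{Sako}, \cite{KT-vector}, \cite{TYZ}. Partial results for $\bP^3$ are in \cite{CS}, \cite{CDK}, \cite{CSar}, \cite{TYZ}. These papers use two methods. {\em Birational rigidity} requires control of equivariant Sarkisov links. The {\em Burnside formalism} of \cite{BnG} records the strata with nontrivial stabilizers. Here we develop a third method, which applies to actions that are not rigid and have the same Burnside invariants.

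Throughout, $k$ is an algebraically closed field of characteristic zero. A {\em linear action} is a generically free action of a finite group $G$ on $\bP(V)$, where $V$ is a representation of $G$. For a prime $p$, put
$$
\cO:=\bZ[\zeta],\quad \zeta=\zeta_p.
$$
Let $p$ be odd and let $\ell$ be a prime which is a primitive root modulo $p$, so that $\bF:=\cO/\ell$ is a field. Consider
$$
G_{p,\ell}:=A\rtimes\langle\sigma\rangle\simeq C_\ell^{p-1}\rtimes C_p,
$$
where the character group $A^\vee$ is $\bF$, with $\sigma$ acting by $\zeta$. The linear actions of this group on $\bP^{p-1}$ are the $\bP(V_\chi)$, with $V_\chi^\vee=\Ind_A^{G_{p,\ell}}(\chi)$ and $\chi\in\bF^\times$.

\begin{theo}
\label{thm:units}
The actions of $G_{p,\ell}$ on $\bP(V_\chi)$ and $\bP(V_{\chi'})$ are equivariantly birational if and only if $\chi'/\chi\in\bF^\times$ is the reduction of a unit of $\cO$.
\end{theo}

For $p=3$ this follows from \cite[Theorem 1.2]{CTZ}. The determinant of Reichstein--Youssin sees only the norm of $\chi'/\chi$ in $\bF_\ell^\times/\pm1$. Our invariant refines it much as Reidemeister torsion refines the homotopy classification of lens spaces \cite{Milnor}.

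More generally, let $G$ be a nonabelian finite group with an abelian normal subgroup $A$ of prime index $p\ge2$. Its center $Z$ lies in $A$, and
$$
C:=(A/Z)^\vee
$$
is an $\cO$-module. Let $z$ be the rank of $Z$, let $c$ be the minimal number of generators of $C$ over $\cO$, and put
$$
e:=z+(p-1)c.
$$
Every linear action $X$ of $G$ has dimension at least $e$. In dimension $e$, its weights define two determinants (see Sections~\ref{sect:center} and \ref{sect:prime})
$$
{\det}_Z(X)\in\wedge^z(Z^\vee),\quad {\det}_C(X)\in\wedge^c_\cO(C).
$$

\begin{theo}
\label{thm:main}
Let $X,X'$ be linear actions of $G$ of dimension $n$.
\begin{enumerate}
\item If $n\ge e+p-1$, then $X$ and $X'$ are equivariantly birational.
\item Let $n=e$. Assume that $p=2$, or that $C\simeq\cO/\ell$ for a prime $\ell$ which is a primitive root modulo $p$. Then $X$ and $X'$ are equivariantly birational if and only if
$$
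{\det}_Z(X')=\pm{\det}_Z(X),\quad {\det}_C(X')\in\cO^\times\cdot{\det}_C(X).
$$
\end{enumerate}
\end{theo}

We note some consequences:
\begin{itemize}
\item For $p=2$, Theorem~\ref{thm:main} covers all groups and all dimensions.
\item The group $G_{p,\ell}$ has at least $(\ell^{(p-1)/2}+1)/p$ pairwise non-birational linear actions on $\bP^{p-1}$.
\item For $\ell=2$ these actions are given by signed permutations. They have the same Burnside invariants, and their restrictions to every proper subgroup are birational.
\item The equivariant Zariski problem for quadrics, discussed in \cite[Section 9]{TYZ}, has a negative answer in every dimension $\ge2$.
\end{itemize}
We do not solve the classification problem for arbitrary groups. For odd $p$, we treat neither other modules $C$ nor the range $e<n<e+p-1$.

To prove Theorem~\ref{thm:units}, we show that an equivariant birational map preserves the toric volume form. This allows us to attach a nonzero proper subgroup of $A$ to each exceptional divisor. These subgroups control, modulo $\ell$, the change between two bases of the group of units on a common open set, and the determinant of this change is the required unit. The use of such groups of units goes back to Swan \cite{Swan}. Invariants of birational maps built from exceptional divisors appear in \cite{LS} and, for volume preserving maps, in \cite{CKT}.

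The paper is organized as follows. Section~\ref{sect:gen} collects the tools. In Section~\ref{sect:center} we split off the center, for an arbitrary finite group. In Section~\ref{sect:prime} we reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:units}, which is proved in Sections~\ref{sect:exc} and \ref{sect:aut}. In Section~\ref{sect:burn} we compute Burnside classes, and in Section~\ref{sect:quad} we turn to quadrics.

\section{Generalities}
\label{sect:gen}

Groups act on varieties on the right and on function fields on the left. We write $X\sim_GX'$ for equivariant birationality. The {\em rank} of a finite abelian group $A$ is its minimal number of generators, and the {\em weight} of an $A$-semi-invariant function $f$ is its character $w(f)\in A^\vee$. Valuations are trivial on $k$, and prime divisors are identified with their valuations. {\em Coordinates} on a torus are a basis of its characters.

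We use the following standard facts. Here $\ell$ is a prime, we fix an isomorphism $\mu_\ell\simeq\bF_\ell$, and $\rH^*(F)$ is the Galois cohomology of a field $F\supseteq k$ with coefficients in $\bF_\ell$; see \cite[Chapter 6]{GS}.
\begin{itemize}
\item {\bf (H90):} If $G$ acts faithfully on a field $L$, then $\rH^1(G,\GL_m(L))$ is trivial. This gives the No-name lemma: a $G$-vector bundle over a generically free $G$-variety, or its projectivization, is equivariantly birational to a product with trivial action on the fiber.
\item {\bf (Dim):} $\rH^i(F)=0$ for $i>\mathrm{trdeg}(F/k)$.
\item {\bf (Res):} A divisorial valuation $D$ of $F$ has a residue map $\partial_D$. A class $\alpha$ with $\partial_D\alpha=0$ is called unramified at $D$. It has a value $\alpha(D)\in\rH^*(k(D))$, compatible with products, and
$$
\partial_D\big((f)\cup\alpha\big)=\ord_D(f)\,\alpha(D),\quad f\in F^\times.
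$$
\item {\bf (Faddeev):} A class in $\rH^*(L(y))$ which is unramified at all closed points of $\bG_{m,L}$ equals $\alpha+(y)\cup\beta$, for unique $\alpha,\beta\in\rH^*(L)$.
\end{itemize}

The next lemma is a form of the leading monomial argument in \cite[Section 5]{RY}.

\begin{lemm}
\label{lemm:lead}
Let an abelian group $A$ of rank $r$ act on a field $K/k$. Let $\nu$ be an invariant valuation such that $A$ acts trivially on its residue field. Let $x_1,\ldots,x_r$ be semi-invariants whose weights generate $A^\vee$.
\begin{enumerate}
\item The weight of a semi-invariant $f$ depends only on $\nu(f)$, and the $\nu(x_i)$ are linearly independent.
\item Assume that $K=L(x_1,\ldots,x_r)$, with $\nu$ trivial on $L$. Then $\nu$ is monomial in the $x_i$, the $\nu(x_i)$ form a basis of the value group, and $L$ maps isomorphically onto the residue field.
\end{enumerate}
In particular, the weights of two tuples as in $(2)$ differ by $\GL_r(\bZ)$.
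\end{lemm}

\begin{proof}
A semi-invariant of value zero has a nonzero residue, which is fixed by $A$, so its weight is trivial. Hence the torsion-free group generated by the $\nu(x_i)$ surjects onto $A^\vee$, and has rank $r$.

In (2), the terms of a polynomial over $L$ have distinct values, so the value of the polynomial is the least of these. A quotient of polynomials of value zero is congruent to the quotient of their leading coefficients.
\end{proof}

For $R=\bZ$, the following is in \cite[Section 2]{RY}.

\begin{lemm}
\label{lemm:tuples}
Let $R=\bZ$ or $\cO$, and let $C$ be a finite $R$-module. Two generating $a$-tuples of $C$ differ by $\GL_a(R)$ if and only if their exterior products in $\wedge^a_R(C)$ differ by a unit of $R$. This always holds when $C$ is generated by fewer than $a$ elements.
\end{lemm}

\begin{proof}
Necessity is clear. For the converse, let $a\ge1$ and rescale one entry so that the products are equal. The ring $\bar R=R/\mathrm{Ann}(C)$ is a product of local rings. Thus $\SL_a(\bar R)$ is generated by elementary matrices, and these lift to $R$. It suffices to find a matrix in $\SL_a(\bar R)$ relating the tuples, and we may assume that $\bar R$ is local.

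Write $C=\oplus_{i=1}^a\bar R/I_i$, with $\bar R\supseteq I_1\supseteq\cdots\supseteq I_a$, so that $\wedge^a(C)=\bar R/I_1$. Over a local ring, our tuples arise from the standard one via some $h,h'\in\GL_a(\bar R)$. By assumption, $\det h\equiv\det h'$ modulo $I_1$. The matrix $\mathrm{diag}(\det h/\det h',1,\ldots,1)$ then fixes the standard tuple, so we can arrange that $\det h=\det h'$.
\end{proof}

\section{The central determinant}
\label{sect:center}

In this section, $G$ is any finite group, with center $Z$. Let $L/k$ be a field with a faithful action of $G/Z$. A $G$-field $K$ is {\em of type} $\beta\in(Z^\vee)^r$ over $L$ if
$$
K=L(x_1,\ldots,x_r),\quad g(x_i)\in L^\times x_i\quad\text{for all }g\in G,
$$
where the $x_i$ are algebraically independent over $L$ and have $Z$-weights $\beta_i$.

\begin{lemm}
\label{lemm:type}
Up to $G$-isomorphism over $L$, the field $K$ is determined by the $\GL_r(\bZ)$-orbit of $\beta$. If $L=L_0(s)$, with $L_0$ stable under $G$ and $s$ an invariant variable, then $K\simeq K_0(s)$, with $K_0$ of type $\beta$ over $L_0$.
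\end{lemm}

\begin{proof}
After a monomial change of variables, two such fields have the same type. The cocycles $g(x_i)/x_i$ and $g(x_i')/x_i'$ then agree on $Z$. Their quotient is a cocycle of $G/Z$, hence a coboundary, by {\bf (H90)}. Rescaling $x_i'$ makes the cocycles equal.

For the second claim, define $K_0$ by applying the equivariant homomorphism $L_0(s)^\times\to L_0^\times$, given by leading coefficients, to the cocycles of $K$. Then use the first claim.
\end{proof}

Let $X=\bP(V)$ be a linear action, with $V=V_0\oplus\cdots\oplus V_r$ and $V_i$ irreducible. The kernel of the action on
$$
P:=\bP(V_0)\times\cdots\times\bP(V_r)
$$
is $Z$. Choose nonzero $\lambda_i\in V_i^\vee$ and put $x_i=\lambda_i/\lambda_0$. This presents $k(X)$ as a field of some type $\beta$ over $k(P)$. The $\beta_i$ generate $Z^\vee$, so $r\ge\rk(Z)$. We set
$$
{\det}_Z(X):=\beta_1\wedge\cdots\wedge\beta_r.
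$$

\begin{prop}
\label{prop:center}
Let $X,X'$ be linear actions with $r=r'=\rk(Z)$. Assume that every equivariant rational map $P\dashrightarrow P'$ is dominant. Then $X\sim_GX'$ if and only if
$$
P\sim_GP'\quad\text{and}\quad{\det}_Z(X')=\pm{\det}_Z(X).
$$
\end{prop}

\begin{proof}
Sufficiency follows from Lemmas~\ref{lemm:tuples} and \ref{lemm:type}. Conversely, identify the $G$-fields $k(X)$ and $k(X')$. Let $\nu$ be the lexicographic valuation of $k(P)(x_1,\ldots,x_r)$, trivial on $k(P)$. It is $G$-invariant, with residue field $k(P)$.

Since $P'$ is projective, specialization at $\nu$ gives an equivariant rational map $P\dashrightarrow P'$. This map is dominant, so $\nu$ is trivial on $k(P')$. By Lemma~\ref{lemm:lead}, the field $k(P')$ maps isomorphically, and equivariantly, onto $k(P)$, and $\beta,\beta'$ differ by $\GL_r(\bZ)$.
\end{proof}

For $r=1$, compare the use of incompressible divisors in \cite{KT-vector}.

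\section{Abelian subgroups of prime index}
\label{sect:prime}

Let $G,A,Z,C$ be as in Theorem~\ref{thm:main}, and fix $\sigma\in G\setminus A$. Then
$$
Z=A^\sigma,\quad G/Z=(A/Z)\rtimes C_p,\quad C=(1-\sigma)A^\vee\ne0.
$$
Thus $C$ is an $\cO$-module, with $\zeta$ acting as $\sigma$.

For $\gamma\in C^a$, let $T(\gamma)$ be the torus with characters $t^m$, $m\in\cO^a$, and with the action of $G/Z$ given by
$$
\sigma(t^m)=t^{\zeta m},\quad w(t^m)=\sum_im_i\gamma_i.
$$
It depends only on the $\GL_a(\cO)$-orbit of $\gamma$. The action is faithful when $\gamma$ generates $C$.

An irreducible representation of $G$ is either one-dimensional or induced from a character of $A$. Let $X=\bP(V)$ be a linear action, and let $\Ind(\chi_1),\ldots,\Ind(\chi_a)$ be the $p$-dimensional summands of $V^\vee$. In $\Ind(\chi_i)$, choose $\lambda$ of weight $\chi_i$ and put
$$
t_i:=\kappa\,\lambda/\sigma(\lambda),\quad\text{where }\kappa\in k,\quad\kappa^p=\chi_i(\sigma^p).
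$$
Then $\prod_{j=0}^{p-1}\sigma^j(t_i)=1$, and we obtain
\begin{equation}
\label{eqn:P}
P\sim_GT(\gamma),\quad\gamma_i=(1-\sigma)\chi_i.
\end{equation}
The $\gamma_i$ generate $C$, and we set
$$
{\det}_C(X):=\gamma_1\wedge\cdots\wedge\gamma_a.
$$
We have $\dim(X)=r+(p-1)a\ge e$, with equality exactly when $r=z$ and $a=c$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For generating tuples $\gamma$ of $C$ and $\beta$ of $Z^\vee$, write $K(\gamma,\beta)$ for the field of type $\beta$ over $k(T(\gamma))$, if there is one. It depends only on the orbits of $\gamma$ and $\beta$.

The torus $T(0)$ is birational to the projectivized regular representation of $C_p$. This has a fixed point, so it is birational to a representation of dimension $p-1$. The No-name lemma and Lemma~\ref{lemm:type} give
\begin{equation}
\label{eqn:zero}
\begin{aligned}
K((\gamma,0),\beta)&\simeq K(\gamma,\beta)(s_1,\ldots,s_{p-1}),\\
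K(\gamma,(\beta,0))&\simeq K(\gamma,\beta)(s_1),
\end{aligned}
\end{equation}
with invariant variables $s_i$. In each line, one side exists if the other does.

By Lemma~\ref{lemm:tuples}, a generating tuple of nonminimal length is equivalent to {\em any} generating tuple of minimal length, padded with zeros. Hence
$$
k(X)\simeq K(\gamma^0,\beta^0)(s_1,\ldots,s_{n-e}),
$$
with $\gamma^0,\beta^0$ of lengths $c,z$. When $n-e\ge p-1$, we can use \eqref{eqn:zero} to append a zero to $\gamma^0$, replace $\gamma^0$ by any other generating $c$-tuple, and remove the zero. The same applies to $\beta^0$. So $k(X)$ depends only on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2), assuming Theorem~\ref{thm:units}]
In both cases,
$$
\rk(A/Z)=(p-1)c=\dim(P)=\dim(P').
$$
Let $\phi:P\dashrightarrow P'$ be equivariant. Its image meets the open torus $T(\gamma')$. Indeed, $\sigma$ permutes the coordinate hyperplanes of each factor $\bP^{p-1}$ transitively, and they have no common point. The coordinates of $T(\gamma')$ thus pull back to semi-invariants whose weights generate $C$. They are algebraically independent, by Lemma~\ref{lemm:lead}(1), applied to a lexicographic valuation of $k(T(\gamma))$. So $\phi$ is dominant.

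By Proposition~\ref{prop:center} and Lemma~\ref{lemm:tuples}, it remains to show that $T(\gamma)\sim_GT(\gamma')$ only if $\gamma,\gamma'$ differ by $\GL_c(\cO)$. For $p=2$ we have $\cO=\bZ$, and this is Lemma~\ref{lemm:lead}, with $L=k$. For odd $p$ we have $c=1$ and $G/Z=G_{p,\ell}$, and this is Theorem~\ref{thm:units}, since $1-\zeta$ is invertible in $\bF$.
\end{proof}

\begin{exam}
Let $m,m'\ge3$ be coprime, with $m'$ odd, and let
$$
G=C_m^a\times(C_{m'}^a\rtimes C_2),
$$
where $C_2$ acts by inversion. Then $e=2a$. Sums of the trivial representation and $a$ two-dimensional ones realize all pairs of generators as determinants. So there are exactly $\varphi(m)\varphi(m')/4$ birational types of linear actions on $\bP^{2a}$. For $a\ge2$, no abelian subgroup has rank $2a$, and the invariant of \cite{RY} does not apply.
\end{exam}

\section{Exceptional divisors}
\label{sect:exc}

\subsection{The volume form}

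Let $T$ be a torus with coordinates $x_1,\ldots,x_n$, and put
$$
\omega_T:=d\log x_1\wedge\cdots\wedge d\log x_n.
$$
A divisorial valuation is {\em toric} if it is the $x_1$-adic valuation for some choice of coordinates. The following description is familiar from log Calabi--Yau geometry, see, e.g., \cite{GHK}.

\begin{lemm}
\label{lemm:val}
Let $D$ be a divisorial valuation of $k(T)$.
\begin{enumerate}
\item If $D$ is toric then $\ord_D(\omega_T)=-1$. Otherwise, $\ord_D(\omega_T)\ge0$.
\item Assume that $\ord_D(\omega_T)=0$ and that $D$ is not a divisor on $T$. Then, in suitable coordinates, $D$ restricts to a prime divisor $Y=\{f=0\}$ on the torus with coordinates $x_2,\ldots,x_n$, and
$$
k(D)=k(Y)(s),
$$
where $s$ is the residue of $x_1/f^b$, with $b=\ord_D(x_1)$. This residue is transcendental over $k(Y)$.
\end{enumerate}
\end{lemm}

\begin{proof}
If all $\ord_D(x_i)$ vanish, then $D$ has a center on the smooth variety $T$. In this case $\ord_D(\omega_T)\ge0$, with equality only if $D$ is a divisor on $T$.

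Otherwise, choose coordinates with $\ord_D(x_1)=b>0$ and $\ord_D(x_i)=0$ for $i\ge2$. Let $S$ be the torus with coordinates $x_2,\ldots,x_n$. The center of $D$ on $\bA^1\times S$ is $\{0\}\times Y$, where $Y\subseteq S$ has some codimension $j$. If $j=0$ then $D$ is toric, and $\omega_T$ has a simple pole along it.

Let $j\ge1$. Near a general point of $Y$, choose local coordinates $f_1,\ldots,f_j,h_1,\ldots,h_{n-1-j}$ on $S$, with $Y$ cut out by the $f_i$. Up to a unit,
$$
\omega_T=f_1\cdots f_j\,\eta,\quad \eta=d\log x_1\wedge\bigwedge_id\log f_i\wedge\bigwedge_idh_i.
$$
Since $\ord_D(\eta)\ge-1$ and $\ord_D(f_i)\ge1$, we obtain (1).

In case (2) we must have $j=1$, $\ord_D(f)=1$ and $\ord_D(\eta)=-1$, where we take $f_1=f$. The residue of $\eta$ is then nonzero, and it equals $\pm d\log s\wedge\bigwedge_i dh_i$. So $s$ is transcendental over $k(Y)$. Therefore $\ord_D$ is the Gauss extension of $\ord_Y$ to $k(S)(x_1/f^b)$, with residue field $k(Y)(s)$.
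\end{proof}

For the rest of this section, $\ell$ is any prime and $A\simeq C_\ell^n$. Let $T,T'$ be $n$-dimensional tori on which $A$ acts faithfully by translations, and fix an $A$-equivariant identification
$$
K=k(T)=k(T').
$$

\begin{prop}
\label{prop:volume}
The quotient $\omega_{T'}/\omega_T$ is constant.
\end{prop}

\begin{proof}
Take any coordinates $x_i$ on $T$, with lexicographic valuation $\nu$. By Lemma~\ref{lemm:lead}(2), $\nu$ is also the lexicographic valuation for suitable coordinates $x_i'$ on $T'$. Its first component is both the $x_1$-adic and the $x_1'$-adic valuation. By symmetry, $T$ and $T'$ have the same toric valuations. Now Lemma~\ref{lemm:val}(1) shows that $\omega_{T'}/\omega_T$ has no poles on a smooth toric compactification of $T$.
\end{proof}

\subsection{Ideals and vertices}

The tori $\bar T=T/A$ and $\bar T'=T'/A$ have function field $F=K^A$. Their coordinates are the $\ell$-th powers of coordinates on $T$ and $T'$. Kummer theory gives a map
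$$
A^\vee\to\rH^1(F),\quad w(f)\mapsto(f^\ell),
$$
which does not depend on the choice of a torus. Since $-1$ is an $\ell$-th power, it extends to a ring homomorphism
$$
\Lambda:=\wedge^*(A^\vee)\to\rH^*(F).
$$
Let $D$ be a prime divisor on $\bar T$ or on $\bar T'$. The classes in $\Lambda$ are unramified at $D$, and we define the {\em ideal} of $D$ as
$$
\fa(D):=\ker\big(\Lambda\to\rH^*(k(D))\big).
$$
For $v\in A$, let $\iota_v$ be contraction with $v$ on $\Lambda$. The {\em vertex} of $\fa(D)$ is the subgroup
$$
I(D):=\{v\in A\mid\iota_v\,\fa(D)\subseteq\fa(D)\}.
$$

\begin{prop}
\label{prop:vertex}
If $D$ is a divisor on exactly one of $\bar T,\bar T'$, then
$$
0\ne I(D)\ne A.
$$
\end{prop}

\begin{proof}
By {\bf (Dim)}, $\fa(D)$ contains $\wedge^n(A^\vee)$. If $I(D)=A$, then successive contractions give $1\in\fa(D)$, which is false.

Say $D$ lies on $\bar T'$ but not on $\bar T$. The form $\omega_{\bar T}$ pulls back to $\ell^n\omega_T$, and similarly for $\bar T'$. So Proposition~\ref{prop:volume} gives $\ord_D(\omega_{\bar T})=0$. Apply Lemma~\ref{lemm:val}(2) to $\bar T$. We obtain coordinates $y_i=x_i^\ell$ such that $k(D)=k(Y)(s)$, where $s$ is the residue of $y_1/f^b$. Since $T'\to\bar T'$ is \'etale, $b=\ord_D(x_1^\ell)$ is divisible by $\ell$.

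Put $\chi_i=w(x_i)$. At $D$, the class $\chi_1$ has value $(s)$, while the values of $\chi_2,\ldots,\chi_n$ come from $k(Y)$. Write an element of $\fa(D)$ as
$$
\alpha+\chi_1\wedge\beta,\quad\alpha,\beta\in\wedge^*\langle\chi_2,\ldots,\chi_n\rangle.
$$
By the uniqueness in {\bf (Faddeev)}, $\beta$ maps to zero in $\rH^*(k(Y))$, so $\beta\in\fa(D)$. Thus the first vector of the basis dual to $\chi_1,\ldots,\chi_n$ lies in $I(D)$.
\end{proof}

\begin{prop}
\label{prop:order}
Let $D\subset\bar T$ be a prime divisor, with equation $f\in k[\bar T]$, and let $D'\subset\bar T'$ be a prime divisor. If $\ell\nmid\ord_{D'}(f)$, then
$$
\fa(D)\subseteq\fa(D').
$$
\end{prop}

\begin{proof}
First, a class which is unramified at all divisors of a torus lies in the subring generated by the classes of the coordinates. Indeed, on $S\times\bG_m$ such a class equals $\alpha+(y)\cup\beta$, by {\bf (Faddeev)}. Its residues along the divisors $Y\times\bG_m$ show that $\alpha,\beta$ are unramified on $S$, and we conclude by induction.

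Now let $\alpha\in\fa(D)$. By {\bf (Res)}, the class $(f)\cup\alpha$ is unramified on $\bar T$. It therefore comes from $\Lambda$, and is unramified at $D'$. This gives $\ord_{D'}(f)\,\alpha(D')=0$.
\end{proof}

\section{Automorphisms of $\bP^{p-1}$}
\label{sect:aut}

Let $G=G_{p,\ell}$ and $\Gamma=\langle\sigma\rangle$.

\begin{proof}[Proof of Theorem~\ref{thm:units}]
By \eqref{eqn:P}, we may replace the projective spaces by the tori $T=T(\gamma)$ and $T'=T(\gamma')$, where $\gamma'/\gamma=\chi'/\chi$. Let $t,t'$ be the standard generators of their character modules, of weights $\gamma,\gamma'$. If $\gamma'/\gamma$ lifts to a unit, the two $G$-varieties are isomorphic.

Conversely, assume that $K=k(T)=k(T')$ as $G$-fields. We are in the setting of Section~\ref{sect:exc}, with $n=p-1$. Let $\cD$ be the set of prime divisors on $\bar T$ which are not divisors on $\bar T'$, and define $\cD'$ symmetrically. These sets are finite and $\Gamma$-stable.

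\smallskip
\noindent{\bf Step 1.} {\em Representatives.}
We have $\fa(gD)=g\fa(D)$ for $g\in\Gamma$. If $g\ne1$ preserves $\fa(D)$, then $\Gamma$ preserves its vertex. But $A$ is a simple $\Gamma$-module, as $\bF$ is a field. By Proposition~\ref{prop:vertex}, $\Gamma$ thus acts freely on the set
$$
\{\fa(D)\mid D\in\cD\cup\cD'\}.
$$
Choose one ideal in each orbit, and call it {\em marked}. Every $\Gamma$-orbit in $\cD$ or $\cD'$ is free and contains exactly one divisor whose ideal is marked. Denote these divisors by
$$
D_1,\ldots,D_d\in\cD,\quad D_1',\ldots,D_{d'}'\in\cD',
$$
and choose equations $f_i\in k[\bar T]$ and $f_j'\in k[\bar T']$ for them.

\smallskip
\noindent{\bf Step 2.} {\em Two bases.}
Let $U\subset K^\times/k^\times$ be the group of $A$-semi-invariants $h$ such that $h^\ell$ has order zero at every divisor common to $\bar T$ and $\bar T'$. Every semi-invariant is the product of a character of $T$ and an element of $F$. Unique factorization in $k[\bar T]$, and likewise in $k[\bar T']$, gives, in additive notation,
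$$
U=\cO t\oplus\bigoplus_{i=1}^d\bZ[\Gamma]f_i=\cO t'\oplus\bigoplus_{j=1}^{d'}\bZ[\Gamma]f_j'.
$$
In particular, $d=d'$. Write
$$
t=m_0t'+\sum_jb_{0j}f_j',\qquad f_i=m_it'+\sum_jb_{ij}f_j',
$$
with $m_i\in\cO$ and $b_{ij}\in\bZ[\Gamma]$. The $f_i$ and $f_j'$ are $A$-invariant. Comparing weights, we find
\begin{equation}
\label{eqn:m}
m_0\equiv\gamma/\gamma',\quad m_1\equiv\cdots\equiv m_d\equiv0\pmod\ell.
\end{equation}
For $i\ge1$ we have
$$
b_{ij}=\sum_{g\in\Gamma}\ord_{gD_j'}(f_i)\,g.
$$
Put $\delta:=\det(b_{ij})_{1\le i,j\le d}\in\bZ[\Gamma]$, with $\delta=1$ if $d=0$. Let $\delta(1)\in\bZ$ and $\delta(\zeta)\in\cO$ be its images under $\sigma\mapsto1$ and $\sigma\mapsto\zeta$.

The $f_i$ and the $f_j'$ give two bases of $U\otimes_{\bZ[\Gamma]}\bZ$ modulo torsion. Hence
\begin{equation}
\label{eqn:aug}
\delta(1)=\pm1.
\end{equation}
Together with $t$, respectively $t'$, they give two bases of the free $\cO$-module $U\otimes_{\bZ[\Gamma]}\cO$. The determinant of this change of basis is a unit $u\in\cO^\times$. By \eqref{eqn:m},
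\begin{equation}
\label{eqn:u}
u\equiv(\gamma/\gamma')\,\delta(\zeta)\pmod\ell.
\end{equation}

\smallskip
\noindent{\bf Step 3.} {\em The element $\delta$ is a scalar modulo $\ell$.}
Expand
$$
\delta=\sum_{\pi\in\fS_d}\ \sum_{g_1,\ldots,g_d\in\Gamma}\mathrm{sgn}(\pi)\Big(\prod_i\ord_{g_iD'_{\pi(i)}}(f_i)\Big)\,g_1\cdots g_d.
$$
For a term which is nonzero modulo $\ell$, Proposition~\ref{prop:order} gives
\begin{equation}
\label{eqn:incl}
\fa(D_i)\subseteq g_i\,\fa(D'_{\pi(i)}),\quad i=1,\ldots,d.
\end{equation}
There is at least one such term, by \eqref{eqn:aug}. Therefore
$$
\sum_i\dim_{\bF_\ell}\fa(D_i)\le\sum_j\dim_{\bF_\ell}\fa(D_j').
$$
Exchanging $T$ and $T'$ gives the opposite inequality. So, for every such term, all inclusions \eqref{eqn:incl} are equalities. The ideals $\fa(D_i)$ and $\fa(D'_{\pi(i)})$ are marked, and $\Gamma$ acts freely on their orbits. Hence $g_i=1$ for all $i$.

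It follows that the image of $\delta$ in $\bF_\ell[\Gamma]$ lies in $\bF_\ell$, and
$$
\delta(\zeta)\equiv\delta(1)=\pm1\pmod\ell.
$$
By \eqref{eqn:u}, $\gamma/\gamma'$ is the reduction of the unit $\pm u$.
\end{proof}

\begin{coro}
\label{coro:count}
The number of birational types of linear actions of $G_{p,\ell}$ on $\bP^{p-1}$ is the order of the cokernel of $\cO^\times\to\bF^\times$. It is divisible by
$$
(\ell^{(p-1)/2}+1)/p.
$$
\end{coro}

\begin{proof}
By Kummer's lemma, every unit of $\cO$ is a power of $\zeta$ times a real unit. Real units reduce into the subfield $\bF_0$ with $[\bF:\bF_0]=2$. The group $\bF^\times/\bF_0^\times$ has order $\ell^{(p-1)/2}+1$, and the image of $\zeta$ in it has order $p$.
\end{proof}

\begin{exam}
For $(p,\ell)=(5,3)$ and $(11,2)$, the unit $\zeta+\zeta^{-1}$ generates $\bF_0^\times$, which has order $8$, respectively $31$. Thus:
\begin{itemize}
\item the $16$ linear actions of $C_3^4\rtimes C_5$ on $\bP^4$ form two birational types;
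\item the $93$ linear actions of $C_2^{10}\rtimes C_{11}$ on $\bP^{10}$ form three.
\end{itemize}
The determinant of \cite{RY} gives no information in either case.
\end{exam}

\begin{exam}
For $\ell<p$, the actions are not birationally rigid. In coordinates $x_j$ permuted by $\sigma$, the pencil spanned by
$$
\sum_jx_j^\ell\quad\text{and}\quad\sum_j\zeta^jx_j^\ell
$$
is $G$-stable, and its general member is a smooth Fano hypersurface.
\end{exam}

\section{Computing the classes}
\label{sect:burn}

We use the group $\Burn_n(G)$ of \cite{BnG}, with the conjugation and blowup relations {\bf (C)} and {\bf (B)} as in \cite[Section 3.3]{TYZ}. The class of an action is a sum of symbols, one for each orbit of strata on a model in standard form \cite[Section 4]{TYZ}. The symbol with trivial stabilizer is the birational type itself. By the {\em Burnside invariant} we mean the sum of the other symbols.

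\begin{prop}
\label{prop:burn}
All linear actions of $G=G_{p,2}$ on $\bP^{p-1}$ have the same Burnside invariant. Their restrictions to any proper subgroup are equivariantly birational.
\end{prop}

\begin{proof}
Put $n=p-1$. A proper subgroup lies in $A$ or is conjugate to $\Gamma$. The $\Gamma$-action on $T(\gamma)$ does not depend on $\gamma$. The $A$-actions are isomorphic, since $\GL_n(\bZ)\to\GL_n(\bF_2)$ is surjective. This proves the second claim.

For $p=3$ there is only one birational type, so let $n\ge4$. Compactify $T(\gamma)$ using the barycentric subdivision of the fan of $\bP^n$. The group $\Gamma$ acts freely on the nonzero cones, and no cone contains two rays from one orbit. In the torus, only finitely many points have nontrivial stabilizers, and these stabilizers are conjugate to $\Gamma$. Blowing up these points gives a standard form. Since $\Gamma$ is its own normalizer, the symbols with stabilizer $\Gamma$ depend only on the $\Gamma$-action, and not on $\gamma$.

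For linearly independent $v_1,\ldots,v_j\in A$, with $j\ge1$, let $[v_1,\ldots,v_j]$ be the following symbol. The stabilizer is $H=\langle v_1,\ldots,v_j\rangle$, the weights are the dual basis of $H^\vee$, and the field is that of a faithful $(n-j)$-dimensional representation of $A/H$. This field is unique up to isomorphism, as above. Each nonzero cone $\tau$ contributes such a symbol $[\tau]_\gamma$, and we have to show that
$$
S_\gamma:=\sum_{\tau\ne0\ \mathrm{mod}\ \Gamma}[\tau]_\gamma
$$
does not depend on $\gamma$.

By {\bf (C)}, $pS_\gamma$ is the sum over all nonzero cones. This is the image of the Burnside invariant of the $A$-action under the map $\Burn_n(A)\to\Burn_n(G)$ which is the identity on symbols. So $pS_\gamma$ does not depend on $\gamma$.

For distinct nonzero $v,v',v''$ with $v+v'+v''=0$, relation {\bf (B)} reads
$$
[v,v',*]=[v,v'',*]+[v',v'',*]+[v'',*],
$$
where $*$ stands for the remaining entries. Adding the relations for $[v,v'',*]$ and $[v',v'',*]$, we obtain
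\begin{equation}
\label{eqn:two}
2[v,v',*]=-[v,*]-[v',*].
\end{equation}
Hence $4[v_1,v_2,v_3]=[v_1]+[v_2]+2[v_3]$. The left side is symmetric, so all symbols $[v]$ are equal to one class $\mathfrak s$. By \eqref{eqn:two} and induction,
$$
2^{j-1}[v_1,\ldots,v_j]=(-2)^{j-1}\mathfrak s.
$$
Thus $2^{n-1}S_\gamma$ does not depend on $\gamma$ either. Since $p$ is odd, the claim follows.
\end{proof}

\section{Automorphisms of quadrics}
\label{sect:quad}

Let $Q_n\subset\bP^{n+1}$ be given by
$$
x_1^2+\cdots+x_{n+2}^2=0.
$$
Let $G=\fS_3\times C_2^{n-1}$ act by permuting $x_1,x_2,x_3$ and changing the signs of the other variables. The action on $Q_2$ is not linearizable \cite{Isk}, but it is stably linearizable \cite[Section 9]{LPR}. Nonlinearizability for $n=3$ is proved in \cite[Section 9]{TYZ}.

\begin{prop}
\label{prop:quad}
For every $n\ge2$, the $G$-action on $Q_n$ is stably linearizable but not linearizable.
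\end{prop}

\begin{proof}
Setting the last variables to zero gives a $G$-stable flag
$$
Q_n\supset\cdots\supset Q_2\supset Q_1.
$$
By the case $n=2$, there is an equivariant rational map $W\dashrightarrow Q_2\subset Q_n$, for some faithful representation $W$ of $G$. Projection from the resulting section of $W\times Q_n\to W$, and the No-name lemma, give
$$
\bA^{\dim W}\times Q_n\sim_GW\times Q_n\sim_GW\times\bA^n.
$$

Assume that $Q_n\sim_G\bP(V)$. In the notation of Section~\ref{sect:prime}, we have $p=2$, $z=n-1$, $c=1$ and $e=n$. So
$$
k(Q_n)=k(P)(y_1,\ldots,y_{n-1})
$$
is of some type $\beta$ over $k(P)$, where $P=\bP^1$ carries the faithful action of $\fS_3$.

The flag defines a $G$-invariant valuation $\nu$, with lexicographically ordered value group $\bZ^{n-1}$ and residue field $k(Q_1)$. The center $Z$ acts trivially on this field. Since $P$ has no fixed point, $\nu$ is trivial on $k(P)$. By Lemma~\ref{lemm:lead}, after a monomial change of variables, $\nu$ is the lexicographic valuation in the $y_i$.

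Taking the residue field of the first $n-2$ components of $\nu$, we obtain an equivariant isomorphism
$$
k(Q_2)\simeq k(P)(y_{n-1}).
$$
By Lemma~\ref{lemm:type}, the right side is the function field of a faithful two-dimensional representation of $\fS_3\times C_2$. This contradicts \cite{Isk}.
\end{proof}

The group $G$ has a faithful orthogonal representation of dimension $n$. Stereographic projection compactifies it to a smooth quadric with a linearizable action. By Proposition~\ref{prop:quad}, this quadric and $Q_n$ are stably equivariantly birational but not equivariantly birational.

\end{document}
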